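\documentclass[leqno,11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\BB{\mathbb B}
\def\u{{\bf u}}\def\v{{\bf v}}\def\w{{\bf w}}\def\f{{\bf f}}\def\g{{\bf g}}
\def\m{{\bf m}}\def\e{{\bf e}}\def\A{{\bf A}}\def\RR{{\bf R}}\def\Z{{\bf Z}}
\def\ep{\varepsilon}
\newcommand{\pf}{\par\noindent{\bf Proof}. }
\newcommand{\qed}{\hfill$\Box$\par\medbreak}

\title{The Hilbert--Haar theorem for elliptic systems\\ with Uhlenbeck structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Solutions to the Dirichlet problem for systems with Uhlenbeck structure, such as the $p$-Laplace system, are shown to be Lipschitz continuous in every bounded convex domain, provided that the boundary datum satisfies the bounded slope condition and the right-hand side belongs to $L^{n,1}$. The conclusion also holds for data with a Dini continuous gradient, in domains that are convex up to a Dini perturbation. Moreover, the system need only be close to one of Uhlenbeck type for large values of the gradient.
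\end{abstract}

\noindent{\it Mathematics Subject Classifications:} 35B45, 35J57, 49N60.\\
{\it Keywords:} Nonlinear elliptic systems, bounded slope condition, convex domains, boundedness of the gradient, Lorentz spaces.

\section{Introduction}

This paper deals with the Dirichlet problem
\begin{equation}\label{dir}
\begin{cases}
-{\rm\bf div}\,(a(|\nabla\u|)\nabla\u)=\f &\hbox{in }\Omega,\\
\u=\g &\hbox{on }\partial\Omega,
\end{cases}
\end{equation}
where $\Omega$ is a bounded domain in $\R^n$, $n\ge2$, and $\u$ takes values in $\R^N$, $N\ge1$. The model case is $a(t)=t^{p-2}$, with $1<p<\infty$.

If $N=1$ and $\f=0$, the Hilbert--Haar theorem tells us that $\u$ is Lipschitz continuous whenever $\Omega$ is convex and $\g$ satisfies the bounded slope condition \cite[Chapter 1]{Gi}. Its proof rests on comparison with affine functions, which is not available for systems. We prove that the conclusion is nevertheless true for every $N$, and for every $\f$ in the Lorentz space $L^{n,1}$. We also show that it survives perturbations of the operator which destroy the Uhlenbeck structure.

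The inner regularity theory for \eqref{dir} goes back to Uhlenbeck \cite{Uhl}. We refer to \cite{DSV} for non-polynomial growth, and to \cite{KuM} for right-hand sides in $L^{n,1}$. In domains of class $C^{1,\alpha}$ or better, the gradient is H\"older continuous up to the boundary if $\g=0$ \cite{CDiB,Ha,BCDS}, and Lipschitz estimates for nonzero data are proved in \cite{FPV,Bo}.

Arbitrary convex domains were first treated by Cianchi and Maz'ya \cite{CM}, whose paper is our starting point. They bounded $\nabla\u$ when $\g=0$, $n\ge3$ and $\f\in L^{n,1}$, and presented this as a vectorial counterpart of the Hilbert--Haar theory. Local, non-uniformly elliptic and parabolic versions followed \cite{BL,BDMS,DFP,St}. All these results concern homogeneous boundary conditions. To our knowledge, the case of general Dirichlet data in convex domains has remained open, even for the $p$-Laplace system with $\g\in C^\infty(\R^n,\R^N)$.

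There are two obstacles. First, the papers on convex domains exploit the sign of a boundary term in an identity of Bochner type. Already for a flat boundary and a linear datum, this term becomes $a(|\nabla\u|)\sum_{k<n}\g_{x_k}\cdot\u_{x_kx_n}$, which has no sign. Second, the perturbation arguments that work in smooth domains require the deviation of $\partial\Omega$ from a hyperplane to be summable over dyadic scales. This fails for convex domains.

Our approach turns the second obstacle into a source of decay. We use the Bochner identity only to show that, where $\nabla\u$ is much larger than $\nabla\g$, there is a smaller scale at which either the gradient has dropped, or the domain is almost a half-space and $\u$ is almost affine. In the latter situation we follow the normal slope of $\u$ from one scale to the next. The key fact (Lemma \ref{slope}) is that convexity makes its modulus decrease by a fixed multiple of the deviation of $\partial\Omega$ from a hyperplane. The errors caused by the datum, by the nonlinearity and by the coupling of the components add up to a small multiple of the sum of these deviations. They are therefore absorbed, even when that sum diverges.

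Several ideas are borrowed. Linearization at large gradients is due to Chipot and Evans \cite{CE}. Lemma \ref{homog} combines the boundary identity of \cite{CM} with an argument of Giaquinta and Modica \cite{GM}, and the summation over scales of the contribution of $\f$ is as in \cite{KuM}. For linear problems, the effect of convexity on the slope at a boundary point was studied through asymptotic formulas in \cite{KoM}, and through barriers in \cite{LW}.

Let us state what is not achieved. We make no claim on the continuity of $\nabla\u$ up to the boundary, nor on Neumann problems. Unlike in the scalar theorem, our constants depend on $a$, and integrands with linear or exponential growth are not covered. Finally, we do not need the monotonicity of $a$ assumed in \cite{CM}, but we add the mild continuity condition \eqref{unif}.

\section{Main results}\label{main}

Let $a\in C^1(0,\infty)$ be positive, and set $\kappa(t)=ta'(t)/a(t)$. We assume that
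\begin{equation}\label{ind}
-1<i_a\le\kappa(t)\le s_a<\infty\qquad\hbox{for }t>0,
\end{equation}
for some constants $i_a$ and $s_a$, and that
\begin{equation}\label{unif}
\tau\mapsto\kappa(e^\tau)\quad\hbox{is uniformly continuous in }\R .
\end{equation}
Examples are $t^{p-2}$, $(1+t^2)^{(p-2)/2}$, $t^{p-2}+t^{q-2}$ and $t^{p-2}\log(e+t)$, with $p,q>1$. Dependence of a constant on $a$ means dependence on $i_a$, $s_a$ and the modulus of continuity in \eqref{unif}. Define
$$b(t)=ta(t),\qquad B(t)=\int_0^tb(\tau)\,d\tau,\qquad \A_0(\xi)=a(|\xi|)\xi\quad\hbox{for }\xi\in\R^{Nn}.$$
Weak solutions are understood in the class $\g+W^{1,B}_0(\Omega,\R^N)$. The weak solution to \eqref{dir} exists and is unique, since it is the minimizer of a strictly convex coercive functional.

A map $\g:\partial\Omega\to\R^N$ satisfies the {\it bounded slope condition} with constant $K$ if, for each component $g^\alpha$ and each $z\in\partial\Omega$, there exist affine functions $l^\pm$ such that
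$$|\nabla l^\pm|\le K,\qquad l^-\le g^\alpha\le l^+\ \hbox{ on }\partial\Omega,\qquad l^\pm(z)=g^\alpha(z).$$
The supremum of the functions $l^-$ extends $g^\alpha$ to $\R^n$. The extension, still called $\g$, fulfils $|\nabla\g|\le\sqrt NK$.

\begin{theorem}\label{hh}
Let $\Omega$ be a bounded convex domain in $\R^n$, $n\ge2$. Assume that $\g$ satisfies the bounded slope condition with constant $K$, and that $\f\in L^{n,1}(\Omega,\R^N)$. Then the weak solution to \eqref{dir} is Lipschitz continuous, and
\begin{equation}\label{est}
\|\nabla\u\|_{L^\infty(\Omega)}\le C\big(K+b^{-1}(\|\f\|_{L^{n,1}(\Omega)})\big),
\end{equation}
where $C=C(n,N,a,\Omega)$.
\end{theorem}

Smooth data need not satisfy the bounded slope condition if $\partial\Omega$ has flat parts. They are included in the next result. Denote by $\BB_r(x)$ the open ball with center $x$ and radius $r$. Given $G\in L^\infty(\R^d)$, let $G_{x,r}$ be its mean over $\BB_r(x)$, and set
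$$\omega_G(R)=\sup_{x\in\R^d}\int_0^R\bigg(r^{-d}\int_{\BB_r(x)}|G-G_{x,r}|^2\,dy\bigg)^{1/2}\frac{dr}r .$$
We write $G\in\mathcal D$ if $\omega_G(R)\to0$ as $R\to0$, and define $\|G\|_{\mathcal D}=\|G\|_{L^\infty}+\omega_G(1)$. Functions in $\mathcal D$ are uniformly continuous. The class $\mathcal D$ contains the bounded Dini continuous functions and, if $d\ge2$, the bounded functions with $\nabla G\in L^{d,1}(\R^d)$.

\begin{theorem}\label{dini}
Let $\Omega$ be a bounded domain in $\R^n$, $n\ge2$, which near each boundary point agrees, in suitable orthogonal coordinates, with a set $\{x_n>\psi_1(x')+\psi_2(x')\}$, where $\psi_1$ is convex and $\nabla\psi_2\in\mathcal D$. Assume that $\g:\R^n\to\R^N$ is such that $\nabla\g\in\mathcal D$, and that $\f\in L^{n,1}(\Omega,\R^N)$. Then the weak solution to \eqref{dir} satisfies \eqref{est}, with $K=\|\nabla\g\|_{\mathcal D}$.
\end{theorem}

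Both classes of domains considered in \cite{CM}, namely the convex ones and those with $\partial\Omega\in W^2L^{n-1,1}$, $n\ge3$, are admissible in Theorem \ref{dini}.

The two theorems will be derived from estimates for the more general problem
\begin{equation}\label{gen}
-{\rm\bf div}\,\big(\A_0(\nabla\u)+\RR(x,\nabla\u)\big)=\f\quad\hbox{in }\Omega,\qquad\u=\g\quad\hbox{on }\partial\Omega .
\end{equation}
Here $\RR:\Omega\times\R^{Nn}\to\R^{Nn}$ is a Carath\'eodory function such that, for some $\delta,K>0$,
\begin{align}
|\RR(x,\xi)|&\le\delta\,b(|\xi|)+b(K)&&\hbox{for all }\xi,\label{R0}\\
|\RR(x,\xi+\eta)-\RR(x,\xi)|&\le\delta\,a(|\xi|)|\eta|&&\hbox{if }|\xi|\ge K,\ |\eta|\le|\xi|/2.\label{R1}
\end{align}
No ellipticity is imposed for small gradients. Dependence on $x$ is measured by
$$\omega(x,r)=\sup_{|\xi|\ge K}\frac1{b(|\xi|)}\bigg(r^{-n}\int_{\Omega\cap\BB_r(x)}|\RR(y,\xi)-\RR_{x,r}(\xi)|^2\,dy\bigg)^{1/2},$$
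where $\RR_{x,r}(\xi)$ is the mean of $\RR(\cdot,\xi)$ over $\Omega\cap\BB_r(x)$.

\begin{theorem}\label{pert}
Let $\Omega$, $\g$ and $\f$ be as in Theorem \ref{hh}. There exists $\delta=\delta(n,N,a,\Omega)>0$ with the following property. If \eqref{R0} and \eqref{R1} hold, and
\begin{equation}\label{R2}
\sup_{x\in\overline\Omega}\int_0^R\omega(x,r)\,\frac{dr}r\le\delta\qquad\hbox{for some }R>0,
\end{equation}
then every weak solution to \eqref{gen} satisfies \eqref{est}, with $C=C(n,N,a,\Omega,R)$.
\end{theorem}

As in the scalar theory, the growth of the integrand at infinity turns out to be irrelevant. It suffices to control it on one long interval.

\begin{corollary}\label{window}
Let $\Omega$, $\g$ and $\f$ be as in Theorem \ref{hh}. There exists $\Lambda=\Lambda(n,N,a,\Omega)>1$ with the following property. Let $\Theta\in C^1[0,\infty)$ be convex, with $\Theta'(0)=0$, and assume that $\Theta'=b$ in $[t,\Lambda t]$ for some $t>K+b^{-1}(\|\f\|_{L^{n,1}(\Omega)})$. Then the functional
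$$\int_\Omega\big(\Theta(|\nabla\u|)-\f\cdot\u\big)\,dx$$
attains its minimum over $\g+W^{1,1}_0(\Omega,\R^N)$ at a Lipschitz map with $|\nabla\u|<\Lambda t$.
\end{corollary}

\begin{remark}{\rm
Theorem \ref{pert} applies, with $K$ large, to any $\RR=\RR(\xi)$ of class $C^1$ such that $|\RR'(\xi)|/a(|\xi|)\to0$ as $|\xi|\to\infty$. This yields a global version, in convex domains, of the Lipschitz estimate of \cite{CE}, for critical points of functionals that need not be convex. It also applies to all linear systems with constant coefficients close to those of the Laplacian.}
\end{remark}

\begin{remark}{\rm
The assumption on $\f$ is sharp already for the Laplace equation, see \cite[Section 2]{CM}. Lipschitz continuity of $\g$ is not enough, as the harmonic extension of $|x_1|$ to the unit disk shows. The smallness of $\delta$ cannot be dropped, in view of the examples of \cite{SY}.}
\end{remark}

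\section{Scaling and the function $a$}\label{seca}

Given $\lambda,r>0$ and a point $x_0$, replace $\u$, $a$, $\RR$, $\f$ and $K$ with
\begin{equation}\label{scale}
\frac{\u(x_0+rx)}{\lambda r},\qquad\frac{a(\lambda t)}{a(\lambda)},\qquad\frac{\RR(x_0+rx,\lambda\xi)}{b(\lambda)},\qquad\frac{r\f(x_0+rx)}{b(\lambda)},\qquad\frac K\lambda ,
\end{equation}
and rescale $\g$ like $\u$. This preserves the system and all our hypotheses, and so does a rotation. Hence we may assume that $a(1)=1$, and we do so until the end of Proposition \ref{key}. The letters $c$ and $C$ denote positive constants depending only on $n$, $N$, $a$ and on the number $\gamma$ introduced in Section \ref{affine}. The letter $\sigma$ denotes an arbitrary number in $(0,1)$, and $C_\sigma$ may depend also on it. We write $\approx$ for two-sided bounds up to such constants.

Let $V(\xi)=a(|\xi|)^{1/2}\xi$. Condition \eqref{ind} implies (see \cite{DE}) that
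\begin{equation}\label{mono}
\begin{gathered}
(\A_0(\xi+\eta)-\A_0(\xi))\cdot\eta\approx|V(\xi+\eta)-V(\xi)|^2\approx a(|\xi|+|\eta|)|\eta|^2,\\
|\A_0(\xi+\eta)-\A_0(\xi)|\le Ca(|\xi|+|\eta|)|\eta| .
\end{gathered}
\end{equation}
By distinguishing whether or not $|\eta|\le\sigma|\xi|$, one finds that
\begin{equation}\label{Bsmall}
B(|\eta|)\le\sigma B(|\xi|)+C_\sigma\,a(|\xi|+|\eta|)|\eta|^2 .
\end{equation}
The differential of $\A_0$ is $\A_0'(\xi)\eta=a(|\xi|)\big(\eta+\kappa(|\xi|)|\xi|^{-2}(\xi\cdot\eta)\xi\big)$. By \eqref{unif}, there exists $t_\sigma>0$ such that
\begin{equation}\label{cont}
|\A_0'(\xi+\eta)-\A_0'(\xi)|\le\sigma a(|\xi|)\qquad\hbox{if }|\eta|\le t_\sigma|\xi| .
\end{equation}

Deviations from a gradient of size one will be measured by the convex function
$$\Psi(t)=\int_0^ta(1+\tau)\tau\,d\tau .$$
One has $t\Psi'(t)\approx\Psi(t)$ and $\Psi(2t)\le C\Psi(t)$. Moreover $\Psi(t)\approx t^2$ for $t\le1$, and $\Psi\approx B$ for $t\ge1$. In particular,
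\begin{equation}\label{PsiB}
\Psi\le\sigma+C_\sigma B,\qquad B\le\sigma+C_\sigma\Psi .
\end{equation}
Fix an integer $k\ge2+|s_a|$. If $t,\tau\ge0$, $\chi\in[0,1]$ and $0\le h\le C$, then
\begin{equation}\label{young}
\chi^{k-1}\Psi'(t)\tau\le\sigma\chi^k\Psi(t)+C_\sigma\Psi(\tau),\qquad h\tau\le\sigma\Psi(\tau)+C_\sigma h^2 .
\end{equation}
To verify the first inequality, distinguish whether or not $\tau$ is less than a small multiple of $\chi t$. The second one is Young's inequality for $\Psi$.

Fix $q$ with $1<q<\min\{2,2+i_a\}$, and let $s\in(1,n)$ be the H\"older conjugate of $nq/(n-q)$. Since $\Psi(t)\ge c\min\{t^2,t^q\}$, on subsets of the unit ball we have
\begin{equation}\label{Lq}
\|G\|_{L^q}\le C(X^{1/2}+X^{1/q}),\qquad\hbox{where }X=\int\Psi(|G|)\,dy .
\end{equation}
The Lorentz norm enters only through the standard estimate (see \cite{KuM})
\begin{equation}\label{lor}
\int_0^\infty r^{1-n/s}\|\f\|_{L^s(\Omega\cap\BB_r(x))}\frac{dr}r\le C\|\f\|_{L^{n,1}(\Omega)} .
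\end{equation}

\section{Approximation by affine maps}\label{affine}

From now on $\BB_r=\BB_r(0)$ and $\Omega_r=\Omega\cap\BB_r$, where $\Omega$ is a bounded convex domain. We consider two cases.
\begin{itemize}
\item {\it Boundary case}: $0\in\partial\Omega$, $\Omega\subset\{x_n>0\}$, and $\Omega_r$ contains a ball of radius $\gamma r$ for every $r\le2$.
\item {\it Inner case}: $\BB_2\subset\Omega$.
\end{itemize}
Set
$$D(r)=r^{-n}\int_{\Omega_r}B(|\nabla\u|)\,dx,\qquad F(r)=r^{1-n/s}\|\f\|_{L^s(\Omega_r)}+\omega(0,r).$$
We say that $(H_\delta)$ holds if the following conditions are met: $\u\in W^{1,B}(\Omega_2,\R^N)$ solves the system in \eqref{gen} in $\Omega_2$; $\u=\g$ on $\partial\Omega\cap\BB_2$; $\g$ satisfies the bounded slope condition with constant $K\le\delta$; \eqref{R0} and \eqref{R1} hold in $\Omega_2$; and $\int_0^2F(r)\,dr/r\le\delta$.

This assumption is preserved by \eqref{scale} with $x_0=0$, $r\le1$ and $\lambda=1$. Since $F(r)\le CF(r')$ for $r\le r'\le2r$, it implies that
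\begin{equation}\label{sumF}
\sum_{j\ge0}F(\theta^jr)\le C\delta\qquad\hbox{if }r\le1\hbox{ and }\theta\le1/2 .
\end{equation}

We begin with the unperturbed system with zero data.

\begin{lemma}\label{homog}
Let $\w\in W^{1,B}(\Omega_2,\R^N)$ vanish on $\partial\Omega\cap\BB_2$, with $\int_{\Omega_1}B(|\nabla\w|)\,dx\le C$. Let $\v$ minimize $\int_{\Omega_1}B(|\nabla\v|)\,dx$ in $\w+W^{1,B}_0(\Omega_1,\R^N)$. There exists $C_1$ and, for every $\eta>0$, there exists $\rho_0>0$ such that
\begin{equation}\label{closev}
\rho^{-n}\int_{\Omega_\rho}B(|\nabla\v-\xi|)\,dx\le\eta
\end{equation}
for some $\rho\in[\rho_0,1/4]$ and some $\xi$ with $|\xi|\le C_1$. The constant $C_1$ is independent of $\eta$, and neither constant depends on $\w$.
\end{lemma}
\pf We treat the boundary case, the inner case being simpler. Assume first that $a$ is smooth and constant near $0$ and near $\infty$, and that $\Omega$ is replaced with a smooth convex domain $U\subset\Omega$ close to it. For such nondegenerate systems, solutions vanishing on a smooth part of the boundary are of class $C^{1,\alpha}$ up to that part \cite{Ha}. Hence they are smooth there, by Schauder theory.

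Set $\Phi=B(|\nabla\v|)$, and let $X_i=\sum_l\v_{x_l}\cdot(a\v_{x_i})_{x_l}$, where $a=a(|\nabla\v|)$. Then
$$X=M\nabla\Phi,\qquad M=I+\kappa(|\nabla\v|)\frac{\nabla\v^T\nabla\v}{|\nabla\v|^2},$$
and $M$ is uniformly elliptic by \eqref{ind}. The system implies that
$${\rm div}X\ge c\,a|\nabla^2\v|^2\ge c\,|\nabla V(\nabla\v)|^2,\qquad X_i=a\Big(\sum_l\v_{x_l}\cdot\v_{x_lx_i}-\Delta\v\cdot\v_{x_i}\Big).$$
On $\partial U\cap\BB_1$ we thus have $X\cdot\nu=-aH|\v_\nu|^2\le0$, where $\nu$ is the outward normal and $H\ge0$ is the sum of the principal curvatures. Therefore
\begin{equation}\label{sub}
\int_UM\nabla\Phi\cdot\nabla\zeta\,dx+c\int_U|\nabla V(\nabla\v)|^2\zeta\,dx\le0
\end{equation}
for every nonnegative $\zeta\in C_0^\infty(\BB_1)$, whether or not it vanishes on $\partial U$.

Near the origin, $\partial U$ is a Lipschitz graph whose character depends only on $\gamma$. After flattening and even reflection, \eqref{sub} becomes an inner inequality for a symmetric uniformly elliptic operator with measurable coefficients. Two classical facts on such operators apply. Nonnegative subsolutions are locally bounded by a constant times their mean \cite[Chapter 8]{GT}, and the Green function of $\BB_{2r}$ is at least $cr^{2-n}$ on $\BB_r\times\BB_r$ \cite{LSW}.

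Let $S(r)=\sup_{U\cap\BB_r}\Phi$. We apply the first fact to $\Phi$, and the second one to the nonnegative supersolution $S(Lr)-\Phi$, where $L=L(n,\gamma)\ge4$ accounts for the flattening. This gives $S(1/L)\le C$ and
$$r^{2-n}\int_{U\cap\BB_r}|\nabla V(\nabla\v)|^2\,dx\le C\big(S(Lr)-S(r)\big)\qquad\hbox{for }r=L^{-2},\dots,L^{-J-1}.$$
Here $J$ is any integer, provided that $U$ is close enough to $\Omega$. The differences on the right-hand side add up to at most $C$. So one of them, corresponding to $r=\rho$ say, is at most $C/J$. Define $\xi$ by letting $V(\xi)$ be the mean of $V(\nabla\v)$ over $U\cap\BB_\rho$. Then $|\xi|\le C_1$. By the Poincar\'e inequality, \eqref{mono} and \eqref{Bsmall},
$$\rho^{-n}\int_{U\cap\BB_\rho}B(|\nabla\v-\xi|)\,dx\le C\sigma+C_\sigma/J .$$
Choosing first $\sigma$ and then $J$ yields \eqref{closev}. So far, the constants depend on $a$ only through \eqref{ind}.

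In general, choose smooth maps $\w_h$, vanishing near $\partial\Omega$, which converge to $\w$ in $W^{1,B}(\Omega_1)$. Choose smooth convex domains $U_h\uparrow\Omega$ such that $\w_h=0$ in $\Omega_1\setminus U_h$. Choose functions $a_h$ as above, with indices in $[\min\{i_a,0\},\max\{s_a,0\}]$, such that $|a_h/a-1|\le1/h$ in $[1/h,h+\|\nabla\w_h\|_{L^\infty}]$. The corresponding minimizers $\v_h$, continued by $0$ outside $U_h$, are bounded in $W^{1,q}(\Omega_1)$. Lower semicontinuity, and comparison with $\w_h+\varphi$ for $\varphi\in C_0^\infty(\Omega_1,\R^N)$, show that they converge weakly to $\v$. Inequality \eqref{closev} passes to the limit, again by lower semicontinuity. \qed

\begin{lemma}\label{close}
There exists $C_1$ and, for every $\eta>0$, there exist $\delta,\rho_0>0$ with the following property. If $(H_\delta)$ holds and $D(1)\le1$, then
\begin{equation}\label{closeu}
\rho^{-n}\int_{\Omega_\rho}B(|\nabla\u-\xi|)\,dx\le\eta
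\end{equation}
for some $\rho\in[\rho_0,1/4]$ and some $\xi$ with $|\xi|\le C_1$.
\end{lemma}
\pf Let $\v$ be as in Lemma \ref{homog}, with $\w=\u-\g$. Test the systems for $\u$ and $\v$ with $\u-\g-\v$. By \eqref{R0} and the Sobolev inequality,
$$\int_{\Omega_1}(\A_0(\nabla\u)-\A_0(\nabla\v))\cdot(\nabla\u-\nabla\v)\,dx\le C\big(K+\delta+b(K)+F(1)\big).$$
Owing to \eqref{mono} and \eqref{Bsmall}, the integral $\int_{\Omega_1}B(|\nabla\u-\nabla\v|)\,dx$ tends to $0$ with $\delta$, uniformly. Now apply Lemma \ref{homog} with a small multiple of $\eta$, and then take $\delta$ small in terms of $\eta$ and $\rho_0$. \qed

The constant $C_1$ is fixed from now on. There exists $C_*$ such that, for all $r$ and $\xi$,
\begin{equation}\label{Dxi}
D(r)\le C_*\Big(B(|\xi|)+r^{-n}\int_{\Omega_r}B(|\nabla\u-\xi|)\,dx\Big).
\end{equation}
We fix $c_0\in(0,C_1)$ such that $C_*B(2c_0)\le1/2$.

\section{Fundamental geometric and integral inequalities}\label{flat}

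Consider the boundary case. Write $y=(y',y_n)$, let $\BB'_r$ be the ball in $\R^{n-1}$, and let $\BB_r^+=\BB_r\cap\{y_n>0\}$. Define
$$\psi(y')=\inf\{t:(y',t)\in\overline\Omega\},\qquad\ep(r)=\frac1r\sup_{\BB'_{2r}}\psi,\qquad T(y)=(y',y_n+\psi(y')).$$
The function $\psi$ is convex and nonnegative, and $\psi(0)=0$. Hence $\ep$ is nondecreasing, and $|\nabla\psi|\le\ep(r)$ in $\BB_r'$. We say that $\Omega$ is {\it flat at scale $r$} if $\ep(r)\le1/2$ and $T(\BB_r^+)\subset\Omega$. The same then holds at all smaller scales, and
\begin{equation}\label{incl}
\Omega_r\subset T(\BB_r^+)\subset\Omega_{2r}.
\end{equation}

The first lemma shows that the datum is no farther from an affine map than the boundary is from a hyperplane.

\begin{lemma}\label{data}
Assume that $\Omega$ is flat at scale $r_0$, and set ${\bf G}(y')=\g(y',\psi(y'))$. There exists a linear map $\ell:\R^{n-1}\to\R^N$ such that $|\nabla\ell|\le CK$ and
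\begin{equation}\label{Gl}
|\nabla{\bf G}-\nabla\ell|\le CK\ep(r)\qquad\hbox{a.e. in }\BB_r',\hbox{ for every }r\le r_0 .
\end{equation}
\end{lemma}
\pf Let $G$ be a component of ${\bf G}-{\bf G}(0)$, and let $z'\in\BB'_{2r_0}$. The bounded slope condition provides an affine function $l$ of $y'$ and a number $\mu\in[-K,K]$ such that $G\ge l+\mu\psi$, with equality at $z'$. Thus $K\psi+G$ is touched from below at $z'$ by the convex function $l+(K+\mu)\psi$. Hence $K\psi+G$ is convex, and so is $K\psi-G$, by the same argument.

The sum of these two functions is $2K\psi$, which has $0$ as a subgradient at the origin. By the sum rule for subdifferentials, there exists a linear function $l_0$ such that
$$0\le K\psi\pm(G-l_0)\le2K\psi .$$
The functions in the middle are convex, so their gradients are bounded by $2K\ep(r)$ in $\BB_r'$. This proves \eqref{Gl}. The bound for $\nabla\ell$ follows, since $|\nabla{\bf G}|\le CK$ in $\BB'_{r_0}$. \qed

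Given $\m\in\R^N$, define in $\BB^+_{r_0}$
$${\bf W}=\u\circ T-{\bf G},\qquad\w={\bf W}-\m y_n,\qquad\xi=\nabla\ell+\m\otimes e_n,\qquad\Z=(\nabla\u)\circ T-\xi .$$
The maps ${\bf W}$ and $\w$ vanish on $\{y_n=0\}$, and
\begin{equation}\label{Z}
\Z=\nabla\w-(\m+\w_{y_n})\otimes\nabla\psi+(\nabla{\bf G}-\nabla\ell).
\end{equation}
In particular, if $|\m|\le C$, then
\begin{equation}\label{Zw}
|\Z|\le2|\nabla\w|+C\ep(r)\quad\hbox{and}\quad|\nabla\w|\le2|\Z|+C\ep(r)\qquad\hbox{in }\BB_r^+ .
\end{equation}
The excess is defined as
$$E(r,\m)=\bigg(r^{-n}\int_{\BB_r^+}\Psi(|\nabla\w|)\,dy\bigg)^{1/2}.$$

\begin{lemma}\label{entry}
For every $\eta'>0$ there exists $\eta>0$ with the following property. If $K\le\eta$ and $\int_{\Omega_1}B(|\nabla\u-\xi_0|)\,dx\le\eta$ for some $\xi_0$ with $2c_0\le|\xi_0|\le C_1$, then $\Omega$ is flat at scale $1/8$, and
$$\ep(1/8)+E(1/8,\m)\le\eta'\qquad\hbox{for some $\m$ with }c_0\le|\m|\le\tfrac32C_1 .$$
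\end{lemma}
\pf Take a sequence of counterexamples with $\eta\to0$. Along a subsequence, the matrices $\xi_0$ converge to some $\xi_\infty\ne0$, and the sets $\Omega_1$ converge to an open convex set $U\subset\BB_1^+$, with $0\in\partial U$. The maps $\u-\g$, continued by $0$, converge in $W^{1,1}(\BB_1)$. The limit is affine in $U$, with gradient $\xi_\infty$, and vanishes on $\partial U\cap\BB_1$.

Hence $\partial U\cap\BB_1$ lies in a hyperplane through the origin. This forces $U=\BB_1^+$ and $\xi_\infty=\m\otimes e_n$ for some $\m$. By convexity, the domains are eventually flat at scale $1/8$, and $\ep(1/8)\to0$. By \eqref{PsiB} and \eqref{Zw}, also $E(1/8,\m)\to0$. This is a contradiction. \qed

In the next three lemmas we assume $(H_\delta)$, and that $\Omega$ is flat at scale $1$. We abbreviate
$$E=E(1,\m),\quad\ep=\ep(1),\quad F=F(2),\quad\e=\m/|\m|,\quad\kappa=\kappa(|\m|).$$

\begin{lemma}\label{cacc}
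Let $c_0/2\le|\m|\le3C_1$. If $\delta+\ep+F$ is small enough, then
\begin{equation}\label{cacc1}
\int_{\BB_\rho^+}\Psi(|\nabla\w|)\,dy\le C\int_{\BB_{2\rho}^+}\Psi(|\w|/\rho)\,dy+C(\ep+F)^2\qquad\hbox{for }\rho\le1/2 .
\end{equation}
If $\delta+\ep+F+E$ is small enough, depending on $\sigma$, then
\begin{equation}\label{lin}
\bigg|\int_{\BB_1^+}\big(\nabla\w+\kappa(\e\cdot\w_{y_n})\,\e\otimes e_n-\m\otimes\nabla\psi\big)\cdot\nabla\zeta\,dy\bigg|\le\big(\sigma(E+\ep)+CF\big)\|\nabla\zeta\|_{L^\infty}
\end{equation}
for every Lipschitz map $\zeta$ vanishing on $\partial\BB_1^+$.
\end{lemma}
\pf The map $T$ preserves volume, and constant matrices are divergence free. Hence
\begin{equation}\label{eq}
\int_{\BB_1^+}{\bf P}\cdot(\nabla\zeta-\zeta_{y_n}\otimes\nabla\psi)\,dy=\int_{\BB_1^+}(\f\circ T)\cdot\zeta\,dy
\end{equation}
for $\zeta\in W^{1,B}_0(\BB_1^+,\R^N)$, where ${\bf P}=\A_0(\xi+\Z)-\A_0(\xi)+{\bf Q}+{\bf H}$, with
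$${\bf Q}=\RR(T,\xi+\Z)-\RR(T,\xi),\qquad{\bf H}=\RR(T,\xi)-\RR_{0,2}(\xi).$$
For small $\delta$ we have $|\xi|\approx1$ and $|\xi|\ge K$. Using \eqref{R1} where $|\Z|\le|\xi|/2$, and \eqref{R0} elsewhere, we obtain
\begin{equation}\label{QH}
|{\bf Q}|\le C(\delta+b(K))\Psi'(|\Z|),\qquad|{\bf H}|\le C,\qquad\|{\bf H}\|_{L^2(\BB_1^+)}\le CF .
\end{equation}
Together with \eqref{mono}, this gives
$${\bf P}\cdot\Z\ge c\Psi(|\Z|)-|{\bf H}||\Z|,\qquad|{\bf P}|\le C\Psi'(|\Z|)+|{\bf H}| .$$

Let $\chi\in C_0^\infty(\BB_{2\rho})$ be a cut-off function equal to $1$ in $\BB_\rho$, with $|\nabla\chi|\le C/\rho$. Take $\zeta=\chi^k\w$ in \eqref{eq}. By \eqref{Z} and \eqref{Gl},
$$|\nabla\zeta-\zeta_{y_n}\otimes\nabla\psi-\chi^k\Z|\le C\ep\chi^k+C\chi^{k-1}|\w|/\rho .$$
By the Sobolev inequality and \eqref{Lq}, the right-hand side of \eqref{eq} is at most
$$CF\|\nabla\zeta\|_{L^q}\le\sigma\int\Psi(|\nabla\zeta|)\,dy+C_\sigma F^2 ,$$
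and $\Psi(|\nabla\zeta|)\le C\chi^k\Psi(|\nabla\w|)+C\Psi(|\w|/\rho)$. We estimate the remaining terms by \eqref{young}, and absorb those containing $\chi^k\Psi(|\Z|)$. In view of \eqref{Zw}, inequality \eqref{cacc1} follows.

Next, use \eqref{cont} where $|\Z|$ is small, and \eqref{mono} elsewhere. If $\delta$ is small in terms of $\sigma$, we get
$$|{\bf P}-\A_0'(\m\otimes e_n)\Z|\le\sigma|\Z|+C_\sigma\Psi(|\Z|)+|{\bf H}| .$$
By \eqref{Zw} and \eqref{Lq},
$$\int_{\BB_1^+}|\Z|\,dy\le C(E+\ep),\qquad\int_{\BB_1^+}\Psi(|\Z|)\,dy\le C(E+\ep)^2 .$$
By \eqref{Z}, the $L^1$ distance between $\Z$ and $\nabla\w-\m\otimes\nabla\psi$ is at most $C\ep(E+K)$. The term of \eqref{eq} containing $\zeta_{y_n}\otimes\nabla\psi$ is bounded by $C\ep(E+\ep+F)\|\nabla\zeta\|_{L^\infty}$. Finally, $\m\otimes\nabla\psi$ is orthogonal to $\e\otimes e_n$. Dividing \eqref{eq} by $a(|\m|)$, and renaming $\sigma$, yields \eqref{lin}. \qed

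Set $\varrho_0=(2+|s_a|)^{-1/2}$.

\begin{lemma}\label{decay}
There exist $\theta\in(0,\varrho_0/8]$ and $C_2$ with the following property. If $c_0\le|\m|\le2C_1$, and $\delta+\ep+F+E$ is small enough, then there exists $\m'$ such that
\begin{equation}\label{dec}
|\m'-\m|\le CE,\qquad E(\theta,\m')\le\tfrac12E+C_2(\ep+F).
\end{equation}
\end{lemma}
\pf The number $\theta$, and the constant in the first inequality, will be determined below. Suppose that the assertion fails. Then there is a sequence of counterexamples, indexed by $h$, with $C_2=h$ and $\delta_h+\ep_h+F_h+E_h\to0$. The choice $\m'=\m$ shows that $E_h>0$ and $(\ep_h+F_h)/E_h\to0$.

By \eqref{Lq}, the maps $\v_h=\w_h/E_h$ are bounded in $W^{1,q}(\BB_1^+)$. Along a subsequence they converge weakly and a.e. to a map $\v$ vanishing on $\{y_n=0\}$, while $\e_h\to\e$ and $\kappa_h\to\kappa$. By \eqref{lin},
$$\Delta\v+\kappa(\e\cdot\v_{y_ny_n})\e=0\qquad\hbox{in }\BB_1^+ .$$
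Odd reflection and inner estimates give a vector ${\bf p}$ such that $|{\bf p}|\le C$ and $|\v-{\bf p}y_n|\le C|y|^2$ in $\BB^+_{1/2}$. Set $\m_h'=\m_h+E_h{\bf p}$ and $\w_h'=E_h(\v_h-{\bf p}y_n)$.

We have $\int_{\BB_1^+}\Psi_h(|\nabla\w_h'|)\,dy\le CE_h^2$. The Poincar\'e inequality and \eqref{young} imply that the functions $E_h^{-2}\Psi_h(|\w_h'|/\theta)$ are bounded in $W^{1,1}(\BB_1^+)$, and hence equi-integrable. Their upper limit is at most $C|\v-{\bf p}y_n|^2/\theta^2$ a.e. Therefore \eqref{cacc1}, applied with $\m_h'$ and $\rho=\theta$, gives
$$\limsup_{h\to\infty}\frac{E(\theta,\m_h')^2}{E_h^2}\le C\theta^{-n-2}\int_{\BB_{2\theta}^+}|\v-{\bf p}y_n|^2\,dy\le C\theta^2 ,$$
with $C$ independent of $\theta$. This is a contradiction if $C\theta^2<1/4$. \qed

\begin{remark}\label{inner}{\rm
Lemmas \ref{cacc} and \ref{decay} hold in the inner case as well, with the same proofs. One takes $\psi=0$ and $\ep=0$, and replaces half-balls with balls. The vector $\m$ is replaced with an arbitrary matrix $\xi$ in the same range of norms, and $\w$ with $\u-\xi x$ minus a constant. The integrand in \eqref{lin} becomes $\A_0'(\xi)\nabla\w\cdot\nabla\zeta$, so that $\v$ solves a strongly elliptic system with constant coefficients. One then subtracts from $\v$ its first order Taylor polynomial.}
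\end{remark}

Estimate \eqref{dec} alone cannot bound the slopes, because $\sum_j\ep(\theta^j)$ may diverge. We now introduce a quantity that is close to $|\m|$ and feels the sign of the curvature. For $\kappa\in[i_a,s_a]$, let
$$\varrho=\Big(|y'|^2+\frac{y_n^2}{1+\kappa}\Big)^{1/2},\qquad Y_{\kappa,r}(y)=c_\kappa r^{-n-2}\,y_n\,{\bf 1}_{\{\varrho<\varrho_0r\}},$$
where $c_\kappa$ is such that $\int_{\{y_n>0\}}y_nY_{\kappa,r}\,dy=1$. The support of $Y_{\kappa,r}$ is contained in $\BB_r$. Define
$$\beta(r,\m)=\e\cdot\int_{\BB_r^+}{\bf W}\,Y_{\kappa,r}\,dy=|\m|+\e\cdot\int_{\BB_r^+}\w\,Y_{\kappa,r}\,dy ,$$
with $\e=\m/|\m|$ and $\kappa=\kappa(|\m|)$. By the Poincar\'e inequality and \eqref{Lq},
\begin{equation}\label{betam}
\big|\beta(r,\m)-|\m|\big|\le CE(r,\m)\qquad\hbox{if }E(r,\m)\le1 .
\end{equation}

\begin{lemma}\label{slope}
There exists $c_1>0$ with the following property. Let $\m$, $\m'$ and $\theta$ be as in Lemma \ref{decay}. If $\delta+\ep+F+E$ is small enough, depending on $\sigma$, then
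\begin{equation}\label{slope1}
\beta(\theta,\m')\le\beta(1,\m)-c_1\ep(\theta)+\sigma(E+\ep)+CF .
\end{equation}
\end{lemma}
\pf Let $L_\kappa=\Delta+\kappa\,\partial_{y_n}^2$. For a function $z$ of one variable,
$$L_\kappa\big(y_nz(\varrho)\big)=y_n\Big(z''+\frac{n+1}\varrho z'\Big).$$
Define $z$ by requiring that $z=0$ in $[\varrho_0,\infty)$ and
$$-\varrho^{n+1}z'(\varrho)=\frac{c_\kappa}{n+2}\Big(\min\{\varrho/\theta,\varrho_0\}^{n+2}-\min\{\varrho,\varrho_0\}^{n+2}\Big).$$
Then $z\ge0$, and $z\ge c$ in $[0,\varrho_0/2]$. The function $\phi=y_nz(\varrho)$ is of class $C^{1,1}$, vanishes on $\partial\BB_1^+$, and satisfies $-L_\kappa\phi=Y_{\kappa,\theta}-Y_{\kappa,1}$.

Take $\zeta=\phi\,\e$ in \eqref{lin}, and integrate by parts. No boundary term arises, since $\w=0$ on $\{y_n=0\}$ and $\phi$ vanishes near $\partial\BB_1$. We obtain
\begin{equation}\label{s1}
\e\cdot\int{\bf W}\,Y_{\kappa,\theta}\,dy-\beta(1,\m)\le|\m|\int_{\BB_1^+}\nabla\psi\cdot\nabla_{y'}\phi\,dy+C\sigma(E+\ep)+CF .
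\end{equation}
Now $\int_0^\infty\nabla_{y'}\phi\,dy_n=-(1+\kappa)z(|y'|)\,y'$, and $y'\cdot\nabla\psi\ge\psi\ge0$ by convexity. Hence
\begin{equation}\label{s2}
\int_{\BB_1^+}\nabla\psi\cdot\nabla_{y'}\phi\,dy\le-c\int_{\BB'_{\varrho_0/2}}\psi\,dy'\le-c\sup_{\BB'_{\varrho_0/4}}\psi\le-c\,\ep(\theta).
\end{equation}
The second inequality holds because $\psi$ is nonnegative and subharmonic, and the third one because $\theta\le\varrho_0/8$.

It remains to pass from $\m$ to $\m'$. Let $\e'$, $\kappa'$ and $\w'$ correspond to $\m'$. Then
$$\beta(\theta,\m')-\e\cdot\int{\bf W}\,Y_{\kappa,\theta}\,dy=\big(|\m'|-\e\cdot\m'\big)+\int\w'\cdot\big(\e'Y_{\kappa',\theta}-\e Y_{\kappa,\theta}\big)\,dy .$$
The first term on the right-hand side is at most $C|\m'-\m|^2\le CE^2$. As for the second one, $\|\w'\|_{L^q(\BB_1^+)}\le CE$, and the other factor tends to $0$ in $L^{q'}$ as $E\to0$, uniformly, by \eqref{unif}. Both terms are thus at most $\sigma E$ when $E$ is small. Combining this with \eqref{s1} and \eqref{s2}, and renaming $\sigma$, gives \eqref{slope1}. \qed

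\section{Proof of the main results}

All our theorems rest on the following bound.

\begin{proposition}\label{key}
There exist $\delta>0$ and $C$ such that, in both the boundary and the inner case, $(H_\delta)$ and $D(1)\le1$ imply that $D(r)\le C$ for every $r\in(0,1]$.
\end{proposition}
\pf It suffices to prove that one of the following alternatives occurs:
\begin{itemize}
\item[(a)] $D\le C$ in $(0,1]$;
\item[(b)] there exists $r'\le1/4$ such that $D(r')\le1$, and $D\le C$ in $[r',1]$.
\end{itemize}
Indeed, in case (b) we dilate by $r'$ and start again.

The parameters are chosen in the following order. We first fix $\sigma$ such that $\sigma(1+2C_2)\le c_1$. We then choose $\eta'$ small, next $\eta\le\eta'$ according to Lemma \ref{entry}, and finally $\rho_0$ and $\delta\le\eta$ according to Lemma \ref{close}.

\smallskip\noindent{\bf Step 1}. Let $\rho$ and $\xi$ be given by Lemma \ref{close}. If $|\xi|\le2c_0$, then $D(\rho)\le1$ by \eqref{Dxi}. Since $D\le\rho_0^{-n}$ in $[\rho,1]$, alternative (b) holds. We may thus assume that $|\xi|\ge2c_0$.

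\smallskip\noindent{\bf Step 2}. Consider the boundary case. By Lemma \ref{entry} and a dilation, $\Omega$ is flat at scale $r_0=\rho/8$, and $\ep(r_0)+E(r_0,\m_0)\le\eta'$ for some $\m_0$ with $c_0\le|\m_0|\le\frac32C_1$. Set
$$r_j=\theta^jr_0,\quad\ep_j=\ep(r_j),\quad F_j=F(2r_j),\quad E_j=E(r_j,\m_j),\quad\beta_j=\beta(r_j,\m_j),$$
where the vectors $\m_j$ are defined recursively. Suppose that, for $i=0,\dots,j$, we have $c_0\le|\m_i|\le2C_1$, and that $E_i$ is small enough for Lemmas \ref{decay} and \ref{slope} to apply at scale $r_i$. They provide $\m_{i+1}$ such that
\begin{align}
E_{i+1}&\le\tfrac12E_i+C_2(\ep_i+F_i),\label{r1}\\
\beta_{i+1}&\le\beta_i-c_1\ep_{i+1}+\sigma(E_i+\ep_i)+CF_i .\label{r2}
\end{align}
Recall that $\ep_i\le\ep_0\le\eta'$, and that $\sum F_i\le C\delta$ by \eqref{sumF}. Thus \eqref{r1} gives $E_{j+1}\le C\eta'$, and
$$\sum_{i=0}^jE_i\le2E_0+2C_2\sum_{i=0}^j(\ep_i+F_i).$$
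Summing \eqref{r2} and recalling the choice of $\sigma$, we find that
$$\beta_{j+1}\le\beta_0-c_1\sum_{i=1}^{j+1}\ep_i+\sigma(1+2C_2)\sum_{i=0}^j\ep_i+C\eta'\le\beta_0+C\eta' .$$
By \eqref{betam}, $|\m_{j+1}|\le|\m_0|+C\eta'\le2C_1$. The constants here are independent of $j$. Hence, if $\eta'$ is small enough, the construction can only stop because $|\m_{j+1}|<c_0$.

For every index $j$ that is reached, \eqref{Dxi}, \eqref{incl}, \eqref{Zw} and \eqref{PsiB} yield
$$D(r_j)\le C_*B(|\m_j|+CK)+\tfrac12 ,$$
provided that $\eta'$ is small. If the construction never stops, then (a) holds. If it stops at $r'=r_{j+1}$, then $D(r')\le C_*B(2c_0)+\frac12\le1$, and (b) holds.

\smallskip\noindent{\bf Step 3}. In the inner case we start from $r_0=\rho$ and $\xi_0=\xi$. The initial excess is as small as we wish, by \eqref{closeu} and \eqref{PsiB}. Remark \ref{inner} gives matrices $\xi_i$ such that
$$E_{i+1}\le\tfrac12E_i+C_2F_i,\qquad|\xi_{i+1}-\xi_i|\le CE_i .$$
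Hence $\sum E_i\le2E_0+C\delta$ is small, and $c_0\le|\xi_i|\le2C_1$ for every $i$. Alternative (a) follows from \eqref{Dxi}. \qed

\noindent{\bf Proof of Theorem \ref{pert}}. We may assume that $R\le{\rm diam}\,\Omega$. By convexity, there exists $\gamma>0$ such that $\Omega\cap\BB_r(x)$ contains a ball of radius $\gamma r$ whenever $x\in\overline\Omega$ and $r\le{\rm diam}\,\Omega$. Take $\delta$ to be half of the number given by Proposition \ref{key}, reduced further if necessary in terms of $a$. Set $\lambda_0=K+b^{-1}(\|\f\|_{L^{n,1}(\Omega)})$.

Test \eqref{gen} with $\u-\g$. Condition \eqref{R0}, the embedding of $W^{1,1}_0$ into $L^{n/(n-1)}$ and Young's inequality give
\begin{equation}\label{energy}
\int_\Omega B(|\nabla\u|)\,dx\le CB(\lambda_0).
\end{equation}
Let $x_0\in\partial\Omega$. Apply \eqref{scale} with $r=R/2$ and $\lambda=\Lambda_0\lambda_0$, followed by a rotation. If $\Lambda_0$ is large enough, then \eqref{R2}, \eqref{lor} and \eqref{energy} ensure that the hypotheses of Proposition \ref{key} hold in the boundary case. In the original variables, we obtain
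\begin{equation}\label{bdry}
r^{-n}\int_{\Omega\cap\BB_r(x_0)}B(|\nabla\u|)\,dx\le CB(\lambda_0)\qquad\hbox{for }r\le R/2 .
\end{equation}

Now let $x\in\Omega$, let $d$ be its distance from $\partial\Omega$, and set $r=\min\{d/2,R/8\}$. The mean of $B(|\nabla\u|)$ over $\BB_r(x)$ is at most $CB(\lambda_0)$. This follows from \eqref{bdry} at a nearest boundary point if $d\le R/4$, and from \eqref{energy} otherwise. Apply \eqref{scale} at $x$, with this $r$ and a larger $\Lambda_0$. The inner case of Proposition \ref{key} shows that the same bound, with a larger $C$, holds over all smaller balls centered at $x$. Inequality \eqref{est} follows from Lebesgue's differentiation theorem. \qed

\noindent{\bf Proof of Theorem \ref{hh}}. Apply Theorem \ref{pert} with $\RR=0$. If $K=0$, apply it with any positive $K$, and let $K\to0$. \qed

\noindent{\bf Proof of Theorem \ref{dini}}. Let $K=\Lambda_1\|\nabla\g\|_{\mathcal D}$, with $\Lambda_1$ large. As above, we may assume that $K>0$. The energy estimate \eqref{energy} does not require convexity, and hence still holds.

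Fix $x_0\in\partial\Omega$. After moving an affine function from $\psi_2$ to $\psi_1$, we may assume that $\nabla\psi_2(x_0')=0$. The map $\Xi(x)=(x',x_n-\psi_2(x'))$ preserves volume. It takes $\Omega$, near $x_0$, onto part of a bounded convex domain $\Omega'$, which determines $\gamma$ and $\delta$. The map $(\u-\g)\circ\Xi^{-1}$ vanishes on $\partial\Omega'$ near $\Xi(x_0)$. It solves there the system in \eqref{gen}, with right-hand side $\f\circ\Xi^{-1}$ and
$$\RR(\Xi(x),\xi)=\A_0\big(\xi M(x)+\nabla\g(x)\big)M(x)^T-\A_0(\xi),\qquad M=\nabla\Xi .$$

We check the hypotheses in a neighborhood of $x_0$ where $|M-I|$ is small. If $|\xi|\ge K/\sqrt{\Lambda_1}$, then \eqref{mono} gives
$$|\RR|\le Cb(|\xi|)\big(|M-I|+\Lambda_1^{-1/2}\big).$$
Otherwise, $|\RR|\le Cb(K/\sqrt{\Lambda_1})\le b(K)$. Thus \eqref{R0} holds if $\Lambda_1$ is large. Condition \eqref{R1} follows likewise from \eqref{cont}. Finally, for $|\xi|\ge K$,
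$$|\RR(\Xi(x),\xi)-\RR(\Xi(y),\xi)|\le Cb(|\xi|)\Big(|M(x)-M(y)|+\frac{|\nabla\g(x)-\nabla\g(y)|}K\Big).$$
Hence, for small $R$, the integral in \eqref{R2} is at most $C\omega_{\nabla\psi_2}(R)+C/\Lambda_1$ at points near $\Xi(x_0)$. This is less than $\delta$ if $R$ is small and $\Lambda_1$ is large.

Proposition \ref{key} is local. Therefore the last two paragraphs of the proof of Theorem \ref{pert} yield \eqref{est} in a neighborhood of $x_0$ that depends only on $n$, $N$, $a$ and $\Omega$. Finitely many such neighborhoods cover $\partial\Omega$. At the remaining points of $\Omega$ we use the inner case, with $\Xi$ equal to the identity. \qed

\noindent{\bf Proof of Corollary \ref{window}}. Define $\Theta_1$ by $\Theta_1(0)=\Theta(0)$, $\Theta_1'=\Theta'$ in $[0,t]$ and $\Theta_1'=b$ in $[t,\infty)$. The functional with the convex integrand $\Theta_1$ has a minimizer $\u$ in $\g+W^{1,B}_0(\Omega,\R^N)$. This minimizer solves \eqref{gen} with
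$$\RR(\xi)=\big(\Theta_1'(|\xi|)-b(|\xi|)\big)\frac\xi{|\xi|}.$$
Since $|\RR|\le b(t)$, and $\RR(\xi)=0$ for $|\xi|\ge t$, Theorem \ref{pert} applies with $2t$ in place of $K$ and $R={\rm diam}\,\Omega$. It gives $|\nabla\u|\le3Ct$. Choose $\Lambda>\max\{3C,1\}$. Then $\u$ solves the Euler equation of the original functional. As $\nabla\u$ is bounded and $\f\in L^n$, this equation holds for all test functions in $W^{1,1}_0(\Omega,\R^N)$. By convexity, $\u$ is a minimizer. \qed

\end{document}
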